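\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\sll}{\mathfrak{sl}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Binary forms and tensor products]{Binary forms and tensor products of uniserial representations of the Lie algebra $\sll(2)\ltimes V(m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ and $W$ be uniserial modules of type $Z$ over $\sll(2)\ltimes V(m)$, $m\ge1$. Cagliero and G\'omez Rivera determined $\soc(V\otimes W)$ through long computations with Clebsch-Gordan coefficients. We give a short proof of their theorem that uses no such coefficients. We realize $V$ and $W$ on spaces of binary forms, and each of the three cases of the theorem then follows from a one-line identity, for all composition lengths at once.

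As an application, we show that $V\otimes W$ determines its two factors for every $m$, including the value $m=2$ excluded in their preprint.
\end{abstract}

\maketitle

\section{Introduction}

In this note $\F$ is any field of characteristic zero, and modules over Lie algebras have finite dimension over $\F$.

A classification of all indecomposable modules is out of reach already for the 2-dimensional abelian Lie algebra \cite{GP}. Uniserial modules, those with only one composition series, are more tractable. Let $V(n)$ be the irreducible $\sll(2)$-module of highest weight $n$ and let $\g_m=\sll(2)\ltimes V(m)$, $m\ge1$, with $V(m)$ an abelian ideal. L.~Cagliero and F.~Szechtman \cite{CS} showed that, apart from some exceptions of length at most 4, every uniserial $\g_m$-module is a member $Z(a,\ell)$ of a two-parameter family or the dual of one. These modules and their duals are said to be \emph{of type $Z$}.

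L.~Cagliero and I.~G\'omez Rivera \cite{CGR} then studied tensor products. Their main result \cite[Theorem 3.5]{CGR} is the $\sll(2)$-decomposition of $\soc(V\otimes W)$ for $V$ and $W$ of type $Z$. They first treat modules of length 2, testing each possible highest weight by means of explicit formulas for Clebsch-Gordan coefficients, and then assemble the general case from subquotients of length 2. Their sequel \cite{CGR2} quotes this theorem and extends the same technique to Lie algebras with a Heisenberg radical. We know of no other proof.

\medskip

Our purpose is to give a simpler proof of the whole theorem, stated below as Theorem \ref{thm:main}. The module $Z(a,\ell)^*$ is a sum of spaces of binary forms on which the radical acts by multiplication. With this model, the part of the socle lying beyond $\soc(V)\otimes\soc(W)$ can be written down directly:
\begin{enumerate}[(i)]
\item for $Z\otimes Z$ it comes from the bilinear forms $(f,g)\mapsto\pm\lambda(fg)$, with $\lambda$ linear;
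\item for $Z\otimes Z^*$ it comes from the multiplication operators $f\mapsto gf$;
\item for $Z^*\otimes Z^*$ it is zero, because a polynomial ring has no zero divisors.
\end{enumerate}
There is no search for highest weight vectors and no separate treatment of length 2. From representation theory we use only the basic facts on $\sll(2)$ listed in \S\ref{sec:forms}.

In \S\ref{sec:app} we recover the description of the intertwining operators given in \cite{CGR}, and we prove that $V\otimes W$ determines $V$ and $W$ for all $m\ge1$. For $m\ne2$ this is \cite[Theorem 4.3]{CGR}, and the case $m=2$ is posed there as a question. All our references to \cite{CGR} are to the arXiv version.

Several ingredients are not new. The grading of the socle, and the idea that one component of a homogeneous invariant controls the others, are taken from \cite[\S3.1]{CGR}; we reprove what we need. The matrices for $Z(a,\ell)$ in \cite[\S5]{CS} are essentially our model written in coordinates. For $m=1$ the same construction gives, in positive characteristic, the $W$-modules of Carlson, Friedlander and Suslin \cite{CFS} and their duals. Worch's study \cite{Wo} of these modules and their endomorphisms is akin to case (ii). Finally, the exchange of variables used in case (i) is the classical way of finding the relations among products of binary forms.

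We leave untouched two problems raised in \cite{CGR}.
\begin{enumerate}[\hspace{3mm}]
\item[\tiny$\bullet$] Find $\soc(V\otimes W)$ when a factor is exceptional. See \cite[Conjecture 3.4]{CGR} and the progress made in \cite{CGR2}.
\item[\tiny$\bullet$] Decide whether unique factorization holds for more than two factors.
\end{enumerate}

\section{Preliminaries}

\subsection{Binary forms}\label{sec:forms}
Let $R=\F[x,y]$ and let $R_n$ be the space of forms of degree $n$, with $R_n=0$ for $n<0$. The Lie algebra $\sll(2)$ acts on $R$ by the derivations $x\partial_y$, $x\partial_x-y\partial_y$, $y\partial_x$, and $R_n\simeq R_n^*\simeq V(n)$ for $n\ge0$. For $a,b\ge0$, multiplication $R_a\otimes R_b\to R_{a+b}$ is a surjective $\sll(2)$-homomorphism. We will use the complete reducibility of $\sll(2)$-modules and the decomposition
\begin{equation}\label{eq:CG}
V(a)\otimes V(b)\simeq V(a+b)\oplus V(a+b-2)\oplus\cdots\oplus V(|a-b|).
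\end{equation}
We fix $m\ge1$ and identify the radical $\rr=V(m)$ of $\g_m$ with $R_m$.

\subsection{The socle series}
The socle $\soc(U)$ of a $\g_m$-module $U$ is the sum of its irreducible submodules. The socle series is given by $\soc^0(U)=0$ and $\soc^{k+1}(U)/\soc^k(U)=\soc(U/\soc^k(U))$. We write $U^\rr$ for the space of vectors killed by $\rr$. A \emph{grading} of $U$ is a decomposition $U=\bigoplus_{t\ge0}U_t$ into $\sll(2)$-submodules with $\rr U_0=0$ and $\rr U_{t+1}\subset U_t$.

\begin{lemma}\label{lem:soc}
If $U$ is graded, then $\soc(U)=U^\rr=\bigoplus_t U_t^\rr$. If moreover $U^\rr=U_0$, then $\soc^{k+1}(U)=U_0\oplus\cdots\oplus U_k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The submodule $U^\rr$ is completely reducible, so it lies in $\soc(U)$. Conversely, let $N\subset U$ be an irreducible submodule. Since $\rr$ lowers degrees, the submodule $\rr N$ is not all of $N$, so it is zero. A vector is killed by $\rr$ exactly when its homogeneous components are, and this proves the first claim. The second follows by induction, applying the first to $U/(U_0\oplus\cdots\oplus U_{k-1})$.
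\end{proof}

\subsection{Uniserial representations of type \texorpdfstring{$Z$}{Z}}
For $a,\ell\ge0$, the module $Z(a,\ell)$ is defined as $V(a)\oplus V(a+m)\oplus\cdots\oplus V(a+\ell m)$, where $\rr$ kills the first summand and sends each of the others to the preceding one through a non-zero $\sll(2)$-homomorphism $\rr\otimes V(n+m)\to V(n)$. By \eqref{eq:CG} these homomorphisms are unique up to scalars, and the scalars can be changed at will by rescaling the summands. Hence any two $\g_m$-modules of this form are isomorphic.

Now let $\rr=R_m$ act on $R_a\oplus R_{a+m}\oplus\cdots\oplus R_{a+\ell m}$ by multiplication, except that it acts by zero on the last summand. Multiplications commute and $\sll(2)$ acts by derivations, so this is a $\g_m$-module. Its dual has the form just described. We may therefore take, for $p\in\rr$,
\begin{align*}
Z(a,\ell)&=R_a^*\oplus R_{a+m}^*\oplus\cdots\oplus R_{a+\ell m}^*, & (p\cdot\lambda)(f)&=-\lambda(pf),\\
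Z(a,\ell)^*&=R_{a+\ell m}\oplus\cdots\oplus R_{a+m}\oplus R_a, & p\cdot f&=pf,
\end{align*}
where in both lines $\rr$ acts by zero on the leftmost summand.

Let $V$ be either module, and call its summands $V_0,\dots,V_\ell$ in the order displayed, with $V_i=0$ for $i>\ell$. This is a grading, and
\begin{equation}\label{eq:Vr}
V^\rr=V_0.
\end{equation}
For $Z(a,\ell)$ this holds because $R_mR_n=R_{m+n}$, and for $Z(a,\ell)^*$ because $R$ is a domain. By Lemma \ref{lem:soc} the $V_i$ are the successive socle factors of $V$, and we call $V=V_0\oplus\cdots\oplus V_\ell$ the \emph{socle decomposition}.

\section{The socle of a tensor product}

\subsection{The equations of the socle}
Let $V=V_0\oplus\cdots\oplus V_\ell$ and $W=W_0\oplus\cdots\oplus W_{\ell'}$ be the socle decompositions of two modules of type $Z$, with
\[
V_i\simeq V(a_i),\qquad W_j\simeq V(b_j).
\]
We keep this notation for the rest of the note. The module $V\otimes W$ is graded by $i+j$, so Lemma \ref{lem:soc} gives
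\begin{equation}\label{eq:St}
\soc(V\otimes W)=\bigoplus_{t\ge0}S_t,\qquad
S_t=\Big(\bigoplus_{i=0}^t V_i\otimes W_{t-i}\Big)^{\rr},
\end{equation}
and $S_0=V_0\otimes W_0$. Let $u=u_0+\cdots+u_t$ with $u_i\in V_i\otimes W_{t-i}$. Taking the component of $pu$ in $V_i\otimes W_{t-1-i}$, we see that $u\in S_t$ if and only if
\begin{equation}\label{eq:system}
(p\otimes1)u_{i+1}+(1\otimes p)u_i=0\qquad\text{for all $p\in\rr$ and $0\le i<t$.}
\end{equation}

\begin{lemma}\label{lem:component}
If one component $u_i$ of $u\in S_t$ is zero, then $u=0$. In particular, $u$ is determined by $u_0$, and $S_t=0$ for $t>\min\{\ell,\ell'\}$.
\end{lemma}

\begin{proof}
Let $0\le i<t$. If $u_i=0$, then $(p\otimes1)u_{i+1}=0$ for all $p$, so $u_{i+1}$ lies in $V_{i+1}^\rr\otimes W$, which is zero by \eqref{eq:Vr}. Symmetrically, $u_{i+1}=0$ implies $u_i=0$. This proves the first claim. Finally, $u_t=0$ if $t>\ell$, and $u_0=0$ if $t>\ell'$.
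\end{proof}

\subsection{The socle for modules of type \texorpdfstring{$Z$}{Z}}
Since $V\otimes W\simeq W\otimes V$, the following three cases cover all pairs of modules of type $Z$.

\begin{theorem}[Cagliero and G\'omez Rivera]\label{thm:main}
We have
\[
\soc(V\otimes W)=\soc(V)\otimes\soc(W)\;\oplus\bigoplus_{t=1}^{\min\{\ell,\ell'\}}S_t,
\]
where $\soc(V)\otimes\soc(W)\simeq\bigoplus_{k=0}^{\min\{a_0,b_0\}}V(a_0+b_0-2k)$ and, for $1\le t\le\min\{\ell,\ell'\}$:
\begin{enumerate}[(i)]
\item If $V=Z(a_0,\ell)$ and $W=Z(b_0,\ell')$, then $S_t\simeq V(a_0+b_0+tm)$.
\item If $V=Z(a_0,\ell)$ and $W=Z(b_{\ell'},\ell')^*$, then $S_t\simeq V(b_0-a_0-tm)$ when $tm\le b_0-a_0$, and $S_t=0$ otherwise.
\item If $V=Z(a_\ell,\ell)^*$ and $W=Z(b_{\ell'},\ell')^*$, then $S_t=0$.
\end{enumerate}
In every case the $\sll(2)$-module $\soc(V\otimes W)$ is multiplicity free.
\end{theorem}

\begin{remark}
The isomorphisms in the proof are explicit, so they also give the highest weight vectors. Those of $R_n$ and $R_n^*$ are $x^n$ and $(y^n)^*$, where $\{w^*\}$ is the basis dual to the basis of monomials. Hence a non-zero $S_t$, $t\ge1$, has highest weight vector
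\[
\sum_{i=0}^t(-1)^i\,(y^{a_i})^*\otimes(y^{b_{t-i}})^*
\qquad\text{or}\qquad
\sum_{i=0}^t\;\sum_{\deg w=a_i}w^*\otimes x^{b_0-a_0-tm}\,w
\]
in case (i) or (ii) respectively.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first formula follows from \eqref{eq:St} and Lemma \ref{lem:component}, and the second from \eqref{eq:CG}. Fix $1\le t\le\min\{\ell,\ell'\}$ and write $a=a_0$.

\medskip

\noindent\emph{Case} (i). Here $u_i$ is a bilinear form on $R_{a_i}\times R_{b_{t-i}}$, the sum of the two degrees is $n=a_0+b_0+tm$, and \eqref{eq:system} reads
\[
u_i(f,pg)=-u_{i+1}(pf,g).
\]
Each $\lambda\in R_n^*$ gives the solution $u_i(f,g)=(-1)^i\lambda(fg)$. This defines an $\sll(2)$-homomorphism $R_n^*\to S_t$, which is injective because the products $fg$ span $R_n$.

To see that it is onto, let $u\in S_t$. For $f\in R_{a-1}$, $q\in R_{m-1}$ and $g\in R_{b_t-m}$, the equations with $p=yq$ and $p=xq$ give
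\[
u_0(xf,\,yqg)=-u_1(xyqf,\,g)=u_0(yf,\,xqg).
\]
Every monomial of degree $b_t-1$ has the form $qg$. Thus the value of $u_0$ on a pair of monomials does not change when an $x$ in one of them is exchanged for a $y$ in the other. Any two pairs of monomials in $R_a\times R_{b_t}$ with the same product are linked by such exchanges (if $a=0$ the two pairs are equal). So the value depends only on the product, that is, $u_0(f,g)=\lambda(fg)$ on $R_a\times R_{b_t}$ for some $\lambda\in R_n^*$. By Lemma \ref{lem:component}, $u$ is the solution given by $\lambda$. Hence $S_t\simeq R_n^*$.

\medskip

\noindent\emph{Case} (ii). Here $u_i$ is a linear map $R_{a_i}\to R_{b_{t-i}}$, it shifts degrees by $d=b_0-a_0-tm$, and \eqref{eq:system} reads
\[
p\,u_i(f)=u_{i+1}(pf).
\]
Each $g\in R_d$ gives the solution $u_i(f)=gf$, and this defines an injective $\sll(2)$-homomorphism $R_d\to S_t$.

To see that it is onto, let $u\in S_t$. For a monomial $f\in R_{a-1}$ we have
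\[
x^m\,u_0(yf)=u_1(x^myf)=x^{m-1}y\,u_0(xf).
\]
Dividing by $x^myf$ gives $u_0(yf)/(yf)=u_0(xf)/(xf)$. So the rational function $g=u_0(w)/w$ is the same for all $w=x^a,x^{a-1}y,\dots,y^a$. Its reduced denominator divides both $x^a$ and $y^a$, so $g$ is a polynomial and $g\in R_d$. By Lemma \ref{lem:component}, $u$ is the solution given by $g$. Hence $S_t\simeq R_d$, which is zero if $d<0$.

\medskip

\noindent\emph{Case} (iii). Here $u_i\in R\otimes R=\F[x,y,x',y']$. For $u\in S_t$, the equations \eqref{eq:system} with $i=0$ and $p=x^m,y^m$ are
\[
x^mu_1+(x')^mu_0=0,\qquad y^mu_1+(y')^mu_0=0.
\]
Eliminating $u_1$ gives $\big((xy')^m-(yx')^m\big)u_0=0$. Thus $u_0=0$, and $u=0$ by Lemma \ref{lem:component}.

\medskip

Finally, the highest weights of $S_0$ are distinct and lie between $|a_0-b_0|$ and $a_0+b_0$. Those of the remaining $S_t$ are distinct and lie above this interval in case (i) and below it in case (ii). So the socle is multiplicity free.
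\end{proof}

\begin{corollary}[{\cite[Corollary 3.8]{CGR}}]
The equality $\soc(V\otimes W)=\soc(V)\otimes\soc(W)$ holds exactly when $\ell\ell'=0$, or in case (iii), or (up to the order of the factors) in case (ii) with $b_0<a_0+m$. When it holds,
\[
\soc^{t+1}(V\otimes W)=\bigoplus_{i+j\le t}V_i\otimes W_j\qquad\text{for all $t\ge0$.}
\]
\end{corollary}

\begin{proof}
These are the cases of Theorem \ref{thm:main} in which $S_t=0$ for all $t\ge1$. Now apply Lemma \ref{lem:soc}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Intertwining operators}
We first recover \cite[Corollaries 4.1 and 4.2]{CGR}, by the same deduction as there.

\begin{corollary}
The spaces $(V\otimes W)^{\g_m}$ and $\Hom_{\g_m}(V,W)$ have dimension at most $1$. The first is non-zero exactly when $b_0$ is one of the $a_i$ and $a_0$ is one of the $b_j$. The second is non-zero exactly when $b_0$ is one of the $a_i$ and $a_\ell$ is one of the $b_j$.
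\end{corollary}

\begin{proof}
The dimension of $(V\otimes W)^{\g_m}$ is the multiplicity of $V(0)$ in $\soc(V\otimes W)$, so it is at most $1$. In cases (i) and (iii) it is $1$ if and only if $a_0=b_0$. In case (ii) it is $1$ if and only if $b_0=a_0+tm$ with $0\le t\le\min\{\ell,\ell'\}$. In each case this is the stated condition. For the second space use $\Hom_{\g_m}(V,W)\simeq(V^*\otimes W)^{\g_m}$.
\end{proof}

\subsection{Uniqueness of the factors}
In \cite{CGR}, the summand $V_0\otimes W_0$ is recognized inside the socle because its highest weights are spaced by $2$, while the others are spaced by $m$. This requires $m\ne2$. We recognize it instead through the powers of $\rr$. Write $\rr^kU$ for the span of the vectors $p_1\cdots p_ku$ with $p_i\in\rr$ and $u\in U$.

\begin{theorem}
Let $m\ge1$ and let $V$ and $W$ be of type $Z$. Then the $\g_m$-module $U=V\otimes W$ determines $V$ and $W$ up to isomorphism and order.
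\end{theorem}

\begin{proof}
\emph{Step 1: $U$ determines $L=\ell+\ell'$.} Fix $0\ne p\in\rr$. The map $p^\ell\colon V_\ell\to V_0$ is multiplication by a non-zero form if $V=Z(a_\ell,\ell)^*$. If $V=Z(a_0,\ell)$ it is, up to sign, the transpose of such a map, and so it is onto. The same applies to $W$. Hence $p^L$ acts on $U$ as $\binom{L}{\ell}\,p^\ell\otimes p^{\ell'}\ne0$, while $\rr^{L+1}U=0$ by the grading.

\medskip

\noindent\emph{Step 2: $U$ determines the unordered pairs $\{a_0,b_0\}$ and $\{a_\ell,b_{\ell'}\}$.} Let $\Lambda=\max a_i+\max b_j$ be the greatest weight of $U$. In case (iii) of Theorem \ref{thm:main}, $\soc(U)=V_0\otimes W_0$ and it contains $V(\Lambda)$. If we are not in case (iii), we may assume that $V=Z(a_0,\ell)$ with $\ell\ge1$. Then $V(\Lambda)$ does not occur in $\soc(U)$, by cases (i) and (ii). Moreover $\rr^LU\subset V_0\otimes W_0$, and
\[
\{w\in W_0: V_0\otimes w\subset\rr^LU\}
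\]
is an $\sll(2)$-submodule of $W_0$ that contains $p^{\ell'}W\ne0$ by Step 1. So it is all of $W_0$, and $\rr^LU=V_0\otimes W_0$.

Thus $V_0\otimes W_0$ equals $\soc(U)$ if $V(\Lambda)$ occurs in $\soc(U)$, and equals $\rr^LU$ otherwise. Its extreme highest weights $a_0+b_0$ and $|a_0-b_0|$ give the first pair. The same argument for $U^*=V^*\otimes W^*$ gives the second.

\medskip

\noindent\emph{Step 3: matching the pairs.} Write the first pair as $\alpha\le\alpha'$ and the second as $\beta\le\beta'$. A module of type $Z$ is determined by $(a_0,a_\ell)$, and $\ell m=|a_0-a_\ell|$. So if $U$ had two different factorizations, we would have $\alpha<\alpha'$ and $\beta<\beta'$, and the factors would be given by $(\alpha,\beta),(\alpha',\beta')$ in one of them and by $(\alpha,\beta'),(\alpha',\beta)$ in the other. By Step 1,
\[
|\alpha-\beta|+|\alpha'-\beta'|=Lm=|\alpha-\beta'|+|\alpha'-\beta|.
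\]
This says that $s\mapsto|s-\beta|-|s-\beta'|$ takes the same value at $\alpha$ and $\alpha'$. That function is non-decreasing, and strictly increasing on $[\beta,\beta']$, so $\alpha'\le\beta$ or $\beta'\le\alpha$. Replacing $U$ by $U^*$ if necessary, we may assume $\alpha<\alpha'\le\beta<\beta'$. Both factorizations now fall under Theorem \ref{thm:main}(i), and computing the greatest weight of $\soc(U)$ from each of them gives
\[
\alpha+\alpha'+\min\{\beta-\alpha,\;\beta'-\alpha'\}=\alpha+\alpha'+(\beta-\alpha').
\]
The left side is strictly larger than the right, a contradiction.
\end{proof}

\end{document}
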